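\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\BP}[1]{\mathrm{BP}\langle #1\rangle}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\THC}{THC}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\title[A pullback square for THH of $\BP{2}$]{A pullback square for topological Hochschild homology of the second truncated Brown--Peterson spectrum}
\author{Claude}
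\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the computation of $\THH_*(\BP{2};\BP{1})$ due to Angelini-Knoll and Chaminadour. A single pullback square of bimodules takes the place of the differentials and extension problems in the Brun spectral sequence. The argument is unconditional at every prime, and it also determines the action of $v_1$ after $p$-completion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Topological Hochschild homology is the starting point for trace methods in algebraic K-theory~\cite{BHM93} and a source of cohomology theories in $p$-adic geometry~\cite{BMS19}. The truncated Brown--Peterson spectra $\BP{n}$, with homotopy rings $\Z_{(p)}[v_1,\dots,v_n]$, provide a basic test case at each chromatic height~\cite{HW22}.

Complete answers are known at low heights. B\"okstedt~\cite{Bok85} treated $\F_p$ and $\Z$. For the Adams summand $\ell=\BP{1}$, the mod $p$ computations of~\cite{MS93,AR05} were made integral by Angeltveit, Hill and Lawson~\cite{AHL10}, who found that
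\[
\THH_*(\ell)=\Z_{(p)}[v_1]\oplus\cF\oplus\cN .
\]
Here $\cF$ is torsion-free and lies in odd degrees, while $\cN$ is an intricate torsion module in even degrees. At height two, Angelini-Knoll, Culver and H\"oning~\cite{ACH24} handled several choices of coefficients, including $\F_p$ and $\Z_{(p)}$. Angelini-Knoll and Chaminadour~\cite{AC26} then reached coefficients in $\ell$. We give a new proof of their main theorem.

Let $\cT=v_1^p\cN$, the module of torsion classes in $\THH_*(\ell)$ that are divisible by $v_1^p$. Let $\cF_{\ge 2p^2-1}$ be the part of $\cF$ in degrees at least $2p^2-1$.

\begin{theorem}\label{thm:main}
Let $p$ be any prime and let $\BP{2}$ be an $\bE_3$ form of the second truncated Brown--Peterson spectrum, as in Section~\ref{sec:conventions}. There is an isomorphism of graded $\Z_{(p)}$-modules
\[
\THH_*(\BP{2};\BP{1})\cong \Z_{(p)}[v_1]\langle\sigma v_2\rangle\oplus\cF\oplus\Sigma^{2p-1}(\cF_{\ge 2p^2-1})\oplus\cT\oplus\Sigma^{2p-1}\cT ,
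\]
where $|\sigma v_2|=2p^2-1$.
\end{theorem}

This is \cite[Theorem~1.1]{AC26} when $p=2$ and $\BP{2}$ is an $\bE_3$-$\MU$-algebra form, or when $p=3$ and $\BP{2}=\mathrm{taf}^D$. In the remaining cases that paper obtains it assuming the vanishing of an error term from~\cite{ACH24}. We do not need this assumption.

The proof in~\cite{AC26} runs a variant of the Brun spectral sequence~\cite{Bru00,Hon20}, whose differential is the cap product with a class $e\in\THC^{2p^2}(\ell)$. The differential is deduced modulo $v_1$ from the computation of $\THH_*(\BP{2};\Z_{(p)})$ and is then lifted to the generators of $\cN$. Its kernel and cokernel are extracted from the presentation of $\cN$, and finally an infinite family of hidden extensions is resolved.

We keep the class $e$ but never evaluate it on $\cN$. Instead we observe that $v_1^pe$ lies in a group which vanishes after $p$-completion. So $e$ is the Bockstein of a class of degree $2p-1$ with coefficients in $\ell/v_1^p$. That class acts on $\THH_*(\ell;\ell/v_1^p)$ as a derivation sending $\lambda_1$ to $1$, which makes the associated Mayer--Vietoris sequence short exact. Thus $\THH_*(\BP{2};\ell)$ embeds in two copies of $\THH_*(\ell)$, and its torsion can be read off by parity. We use neither $\THH_*(\BP{2};\Z_{(p)})$ nor the presentation of $\cN$, and no extension problem arises.

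A few more lines give the module structure. The following is the $p$-complete form of a statement that \cite[Section~4.2]{AC26} derives from a conjecture about extensions in odd degrees.

\begin{theorem}\label{thm:module}
With the same hypotheses, there is an isomorphism of $\Z_p[v_1]$-modules
\[
\THH_*(\BP{2};\BP{1})\otimes\Z_p\cong \Z_p\langle\lambda_1\rangle\otimes\bigl(\Z_{(p)}[v_1]\oplus\cF_{\ge 2p^2-1}\oplus\cT\bigr),
\]
where $|\lambda_1|=2p-1$.
\end{theorem}

\subsection{Outline}
Section~\ref{sec:recollections} states the two published computations that we use and fixes notation. The pullback square is constructed in Section~\ref{sec:square}. Both theorems are deduced from it in Section~\ref{sec:computation}.

\subsection{Conventions}\label{sec:conventions}
Following~\cite{ACH24}, an \emph{$\bE_3$ form of $\BP{n}$} is a $p$-local $\bE_3$-ring $R$ with a complex orientation for which $\Z_{(p)}[v_1,\dots,v_n]\to\pi_*R$ is an isomorphism. Examples are the $\bE_3$-$\MU$-algebra forms of~\cite{HW22} and the spectrum $\mathrm{taf}^D$ of~\cite{HL10}. As in~\cite{AC26}, we identify $\BP{1}$ with $\ell$, and our form of $\BP{2}$ comes with an $\bE_2$-ring map $\BP{2}\to\ell$ inducing the quotient by $v_2$. Only the $\bE_3$-ring structure of $\ell$ is used.

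Angle brackets denote exterior algebras. A bimodule is an $\ell$-bimodule, and $\THC^n(\ell;M)$ is the group of homotopy classes of bimodule maps $\ell\to\Sigma^nM$. We omit $M$ when it is $\ell$.

All spectra in the theorems have degreewise finitely generated homotopy over $\Z_{(p)}$. Completion at $p$ therefore tensors their homotopy groups with $\Z_p$, which changes neither ranks nor torsion subgroups. \emph{In Sections~\ref{sec:square} and~\ref{sec:computation}, everything is implicitly $p$-completed.}

\section{Recollections}\label{sec:recollections}

We need only the coarse structure of $\THH_*(\ell)$.

\begin{theorem}[{\cite[Theorems~2.6--2.8]{AHL10}}]\label{thm:AHL}
There is a splitting of $\Z_{(p)}[v_1]$-modules $\THH_*(\ell)=\Z_{(p)}[v_1]\{1\}\oplus\cF\oplus\cN$ with the following properties.
\begin{enumerate}
\item $\cF$ is the submodule of $\Q[v_1]\{\lambda_1\}$ generated by $\lambda_1$, of degree $2p-1$, and the classes $p^{-j}v_1^{p+p^2+\dots+p^j}\lambda_1$ for $j\ge1$.
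\item $\cN$ is a direct sum of finite modules, and it is concentrated in even degrees at least $2p^2+2p-2$.
\end{enumerate}
\end{theorem}

\begin{proposition}[{\cite[Proposition~2.9]{ACH24}}]\label{prop:modp}
For any $\bE_3$ form of $\BP{n}$,
\[
\THH_*(\BP{n};\F_p)\cong\F_p[\mu_{n+1}]\langle\lambda_1,\dots,\lambda_{n+1}\rangle ,
\]
with $|\lambda_i|=2p^i-1$ and $|\mu_{n+1}|=2p^{n+1}$. In particular, $\THH_{2p^2}(\ell;\F_p)\neq0$, whereas $\THH_m(\BP{2};\F_p)=0$ for even $m$ with $0<m\le 2p^2$.
\end{proposition}

From now on we write
\[
A=\BP{2},\qquad B=\ell\otimes_A\ell,\qquad d=2p-1,\qquad u=v_1^p,\qquad k=\ell/u .
\]
Note that $|u|+d+1=2p^2$. The quotient $k$ is the Postnikov truncation $\tau_{<|u|}\ell$, so the reduction $r\colon\ell\to k$ is a map of $\bE_3$-rings. We also put
\[
X=\THH(A;\ell)\simeq\THH(\ell;B),\qquad Y=\THH(\ell),\qquad H=\THH(\ell;k)\simeq Y/u ,
\]
and denote their homotopy groups by $X_*$, $Y_*$ and $H_*$. The first equivalence is the usual change of rings. We have $\F_p\otimes_\ell X\simeq\THH(A;\F_p)$ and $\F_p\otimes_\ell Y\simeq\THH(\ell;\F_p)$.

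Recall that modules over an $\bE_2$-ring form a monoidal category, and that base change along an $\bE_2$-ring map is a monoidal functor, left adjoint to restriction~\cite{Lur17}. Since $\ell$ and $k$ are $\bE_3$-rings, this applies to the multiplication maps
\[
\ell\otimes\ell\longrightarrow\ell\qquad\text{and}\qquad S:=k\otimes\ell\longrightarrow k .
\]
In both cases the base change functor is $\THH(\ell;-)$. We use the following consequences.
\begin{itemize}
\item For an $\ell$-module $W$, bimodule maps $M\to W$ correspond to $\ell$-linear maps $\THH(\ell;M)\to W$.
\item For a $k$-module $W$, the $S$-linear maps $M\to W$ correspond to $k$-linear maps $\THH(\ell;M)\to W$.
\item The multiplication $m\colon k\otimes_Sk\to k$ induces the multiplication $H\otimes_kH\to H$. The reduction $r\colon Y_*\to H_*$ is a ring map with kernel $uY_*$. We write $\lambda_1$ also for $r(\lambda_1)$.
\end{itemize}

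\section{A pullback square of bimodules}\label{sec:square}

The whole computation rests on the following description of $B$.

\begin{proposition}\label{prop:square}
There is a pullback square of bimodules
\[
\begin{tikzcd}
B \ar[r] \ar[d] & \Sigma^{d}\ell \ar[d,"r"] \\
\ell \ar[r,"\theta"] & \Sigma^{d}k .
\end{tikzcd}
\]
The map $Y_*\to H_{*-d}$ induced by $\theta$ has the form $Dr$, where $D\colon H_*\to H_{*-d}$ is a $\Z_p[v_1]$-linear derivation with $D(\lambda_1)=1$.
\end{proposition}

We prepare with three lemmas. The first is the fiber sequence underlying \cite[Proposition~3.1]{AC26}, for which we give an independent proof.

\begin{lemma}\label{lem:e}
There is a fiber sequence of bimodules $B\to\ell\xrightarrow{\,e\,}\Sigma^{2p^2}\ell$ whose first map is the multiplication.
\end{lemma}

\begin{proof}
It is enough to construct the sequence among $\ell$-bimodules in the monoidal category of $A$-modules. There $B$ is free on one generator. Since $\ell\simeq A/v_2$ and $v_2$ maps to zero in $\ell_*$, the left $\ell_*$-module $\pi_*B$ is free on classes of degrees $0$ and $2p^2-1$. Hence, if $\pi_*M$ is a free left $\ell_*$-module on one generator of degree $n$, the cofiber of the corresponding map $\Sigma^nB\to M$ has the same property with $n+2p^2$ in place of $n$.

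Iterating from $M_0=\ell$ gives a sequence $M_0\to M_1\to\cdots$ with colimit zero. The fibers of the maps $M_0\to M_j$ form a cell structure on $\ell$ with one cell $\Sigma^{2p^2i}B$ for each $i\ge0$. These cells are even, and so is the homotopy of $J=\Sigma^{-2p^2}M_1$. The map $B\to J$ representing a generator therefore extends without obstruction to a map $\ell\to J$. This is an isomorphism on homotopy groups, so $M_1\simeq\Sigma^{2p^2}\ell$.
\end{proof}

The second lemma combines connectivity with the $K(1)$-local triviality of reduced $\THH(\ell)$, a phenomenon found by McClure and Staffeldt~\cite{MS93}. This is where $p$-completion is needed.

\begin{lemma}\label{lem:vanishing}
We have $\THC^{2p}(\ell)=0$.
\end{lemma}

\begin{proof}
The group in question is $[Y,\Sigma^{2p}\ell]_\ell$. Let $\overline Y$ be the cofiber of the unit $\ell\to Y$. As $\pi_{-2p}\ell=0$, it suffices to show that the middle term vanishes in the exact sequence
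\[
[\overline Y,\Sigma^{2p-1}(L/\ell)]_\ell\longrightarrow[\overline Y,\Sigma^{2p}\ell]_\ell\longrightarrow[\overline Y,\Sigma^{2p}L]_\ell ,
\]
where $L=\ell[v_1^{-1}]$. The left term is zero because $\overline Y$ is $d$-connective, while the homotopy of $\Sigma^{2p-1}(L/\ell)$ lies in degrees at most $1$. The right term is zero because $L$ is $p$-complete, while $p$ acts invertibly on $(\pi_*\overline Y)[v_1^{-1}]$ by Theorem~\ref{thm:AHL}.
\end{proof}

Since $S\otimes_{\ell\otimes\ell}\ell\simeq k$, any $\theta\in\THC^d(\ell;k)$ extends uniquely along $r$ to an $S$-linear map $\tilde\theta\colon k\to\Sigma^dk$. Let $D_\theta\colon H_*\to H_{*-d}$ be the induced $k_*$-linear operator, the cap product with $\theta$. The third lemma lifts to $k$ the primitive class dual to $\lambda_1$ that appears with coefficients in $\F_p$ and $\Z_{(p)}$ in \cite[Section~5]{AHL10}. Its proof follows the usual argument that a Bockstein is a derivation.

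\begin{lemma}\label{lem:derivation}
The map $\theta\mapsto D_\theta(\lambda_1)$ is an isomorphism from $\THC^d(\ell;k)$ to $H_0=\Z_p$. Each $D_\theta$ is a derivation.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:AHL}, the map $(1,\lambda_1)\colon\ell\oplus\Sigma^d\ell\to Y$ has $(2p^2-1)$-connective cofiber. The homotopy of $\Sigma^dk$ lies in odd degrees at most $2p^2-2p+1$, which is less than $2p^2-2$. So evaluation on $\lambda_1$ is an isomorphism $[Y,\Sigma^dk]_\ell\cong\pi_0k$. This is the first claim.

For the second, consider the $S$-linear map
\[
\varphi=\tilde\theta m-m(\tilde\theta\otimes1)-m(1\otimes\tilde\theta)\colon k\otimes_Sk\longrightarrow\Sigma^dk .
\]
The induced map $H\otimes_kH\to\Sigma^dH$ sends the product of homotopy classes $x\otimes y$ to
\[
D_\theta(xy)-D_\theta(x)y-(-1)^{|x|}xD_\theta(y),
\]
so it suffices to show that $\varphi$ is null. The adjoint of $\varphi$ is the $k$-linear composite $H\otimes_kH\to\Sigma^dH\to\Sigma^dk$. By the connectivity estimate above, it is determined by its values on $1\otimes1$, $\lambda_1\otimes1$, $1\otimes\lambda_1$ and $\lambda_1\otimes\lambda_1$. The first and last of these classes have even degree, so they map to zero. The other two map to zero by the displayed formula, since $D_\theta(1)\in H_{-d}=0$.
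\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:square}]
Consider the cofiber sequence of bimodules
\[
\Sigma^d\ell\xrightarrow{\ r\ }\Sigma^dk\xrightarrow{\ \delta\ }\Sigma^{2p^2}\ell\xrightarrow{\ u\ }\Sigma^{2p}\ell .
\]
Lemma~\ref{lem:vanishing} gives $ue=0$, so $e=\delta\theta$ for some $\theta\in\THC^d(\ell;k)$. The fiber $B$ of $\delta\theta$ is the pullback along $\theta$ of the fiber of $\delta$. This gives the square.

Suppose that $p$ divides $D_\theta(\lambda_1)$. By Lemma~\ref{lem:derivation}, $p$ then divides $\theta$, and hence $e$. Applying $\F_p\otimes_\ell\THH(\ell;-)$ to Lemma~\ref{lem:e} shows that $\THH_*(A;\F_p)\to\THH_*(\ell;\F_p)$ is surjective. This contradicts Proposition~\ref{prop:modp} in degree $2p^2$. So $D_\theta(\lambda_1)$ is a unit. Rescaling $\theta$ and $e$ by its inverse does not change the fiber of $e$, and we then take $D=D_\theta$.
\end{proof}

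\section{Hochschild homology with Adams summand coefficients}\label{sec:computation}

We now apply $\THH(\ell;-)$ to the square. The Leibniz rule and $D(\lambda_1)=1$ give
\begin{equation}\label{eq:contraction}
w=D(\lambda_1w)+\lambda_1D(w)\qquad\text{for all } w\in H_* .
\end{equation}
Section~\ref{sec:groups} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:module} is needed only for Theorem~\ref{thm:module}.

\subsection{Computing the groups}\label{sec:groups}

\begin{proposition}\label{prop:pairs}
There is an isomorphism of $\Z_p[v_1]$-modules
\[
X_*\cong\{(y,z)\in Y_*\oplus\Sigma^dY_* : Dr(y)=r(z)\}.
\]
\end{proposition}

\begin{proof}
Proposition~\ref{prop:square} gives a Mayer--Vietoris sequence
\[
\cdots\longrightarrow X_n\longrightarrow Y_n\oplus Y_{n-d}\xrightarrow{\ (Dr,\,-r)\ }H_{n-d}\longrightarrow\cdots ,
\]
and we must show that $(Dr,-r)$ is surjective. Multiplication by $u$ is injective on the odd part $\cF$ of $Y_*$, so $r$ is surjective in even degrees. If $w\in H_*$ has odd degree, we may therefore write $\lambda_1w=r(y)$ and $D(w)=r(z)$. Then \eqref{eq:contraction} says that $w=Dr(y)+r(\lambda_1z)$.
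\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to compare torsion subgroups and ranks in each degree.

A pair $(y,z)$ in Proposition~\ref{prop:pairs} is torsion exactly when $y$ and $z$ lie in $\cN$. Since $\cN$ is even and $d$ is odd, one of the two must vanish. The torsion of $X_*$ is therefore
\[
\ker(Dr|_{\cN})\oplus\Sigma^d\ker(r|_{\cN}).
\]
We have $\ker(r|_{\cN})=\cN\cap uY_*=\cT$. For $y\in\cN$, the product $\lambda_1y$ is a torsion class of odd degree in $Y_*$, so it is zero. Then \eqref{eq:contraction} gives $r(y)=\lambda_1Dr(y)$, and the two kernels agree. Hence
\begin{equation}\label{eq:kernel}
\ker(Dr|_{\cN})=\cT ,
\end{equation}
and the torsion of $X_*$ is $\cT\oplus\Sigma^{2p-1}\cT$.

For the ranks, use the fiber sequence $X\to Y\to\Sigma^{2p^2}Y$ from Lemma~\ref{lem:e}. Its second map is killed by $u$, and $u$ acts injectively on $Y_*\otimes\Q$, so that map is rationally zero on homotopy. Thus $X_*$ has the same ranks as
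\[
\Z_p[v_1]\langle\sigma v_2\rangle\oplus\cF\oplus\Sigma^{2p^2-1}\cF .
\]
Finally, $\Sigma^{2p^2-1}\cF$ and $\Sigma^{2p-1}(\cF_{\ge2p^2-1})$ are both free of rank one in the degrees $2p^2+2p-2+j(2p-2)$ for $j\ge0$, and zero in all other degrees.
\end{proof}

\begin{remark}
In Proposition~\ref{prop:pairs}, the class $\sigma v_2$ is $(0,v_1^p)$ up to a unit. So the isomorphism $(y,0)\mapsto(0,y)$ from the even torsion to the odd torsion realizes the operation $v_1^{-p}\sigma v_2$ discussed in the closing remark of \cite[Section~4]{AC26}. The exponent $p$ is also suggested by the formula $\sigma v_2=p\lambda_2-(p+1)v_1^p\lambda_1$ in $\THH_*(\mathrm{BP})$, due to Rognes~\cite{Rog20}.
\end{remark}

\subsection{Computing the module structure}\label{sec:module}

Let $K\subset Y_*$ be the kernel of $Dr$.

\begin{lemma}\label{lem:K}
If $(y,z)\in X_*$, then $z\in K$.
\end{lemma}

\begin{proof}
The map $(y,z)\mapsto Dr(z)$ is induced by the bimodule map $B\to\Sigma^d\ell\to\Sigma^{2d}k$. Its adjoint is an $\ell$-linear map $X\to\Sigma^{2d}k$, whose target has homotopy only in even degrees from $2d$ to $2p^2$. The cells in a minimal $\ell$-module cell structure on $X$ correspond to a basis of $\THH_*(A;\F_p)$. By Proposition~\ref{prop:modp} there are none in those degrees, so the map is null.
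\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:module}]
For $z\in K$, equation \eqref{eq:contraction} gives $Dr(\lambda_1z)=r(z)$. By Proposition~\ref{prop:pairs} and Lemma~\ref{lem:K}, the map $(y,z)\mapsto(y-\lambda_1z,z)$ is therefore an isomorphism of $\Z_p[v_1]$-modules
\[
X_*\cong K\oplus\Sigma^dK .
\]
It remains to identify $K$. Its even part is $\Z_p[v_1]\oplus\cT$, by $D(1)=0$ and \eqref{eq:kernel}.

In degrees below $2p^2-1$, the module $\cF$ is spanned by the classes $v_1^j\lambda_1$ with $j<p$. Their images $Dr(v_1^j\lambda_1)=v_1^j$ have infinite order in $H_*$, so $K$ has no odd part in this range.

Now let $y\in\cF$ have degree at least $2p^2-1$. Since $r$ is surjective in even degrees, $Dr(y)=r(z)$ for some $z$ of even degree at least $|u|$. Lemma~\ref{lem:K} shows that $z\in\Z_p[v_1]\oplus\cT$, so $z$ is divisible by $u$. Thus $r(z)=0$ and $y\in K$. We conclude that $K=\Z_p[v_1]\oplus\cF_{\ge2p^2-1}\oplus\cT$.
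\end{proof}

\end{document}
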